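\documentclass[10pt]{amsart}

\usepackage{latexsym,amssymb}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}

\title{Non-commutative Stone duality without the \'etale hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Lawson's duality between boolean inverse monoids and boolean groupoids to groupoids that are not \'etale.
The extension covers all locally compact groupoids with open domain map and hausdorff space of identities, and all continuous functors between them.
When the groupoid has a basis of compact open sets, its dual is an idempotent semiring subject to three finitary axioms.
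We do not need the multiplicativity axiom in Protin and Resende's description of open localic groupoids.
We prove that, in general, this axiom is equivalent to a uniform completeness condition, and that a completion always exists.\\

\noindent
2020 {\em Mathematics Subject Classification}: 22A22, 20M18, 06F07, 06E15.
\end{abstract}

\maketitle

\section{Statement of the theorem}

Lawson \cite{L} proved that boolean inverse monoids are dual to boolean groupoids.
These are the hausdorff \'etale groupoids with a compact space of identities and a basis of compact open bisections, and their morphisms are the continuous covering functors.
Most of these hypotheses have since been relaxed, but the \'etale one has remained.
The reason is that the inverse monoid is made of open bisections, and a group such as $\mathbb{Z}_p$ or $\mathbb{R}$ has no non-empty ones.
In this paper we remove that hypothesis.
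The idea is that two laws of inverse semigroups continue to hold for open sets {\em up to joins}, and that they are enough to make the construction of a groupoid from filters work.
We first describe the categories involved, then state the theorem and compare it with earlier work.
For frames and locales see \cite{J}, and for continuous lattices see \cite{G}.

A {\em frame} is a complete lattice in which finite meets distribute over arbitrary joins.
By a {\em quantal frame} we mean a frame $Q$ with an associative multiplication that preserves arbitrary joins in each variable, and a join-preserving involution $a \mapsto a^*$ such that $(ab)^* = b^*a^*$.
No multiplicative identity is assumed: the symbol $1$ always denotes the top element.
We call $Q$ a {\em near-inverse frame} if the following hold for all $a,b \in Q$:
\begin{description}
\item[{\rm (NI1)}] $a = \bigvee \{x \colon xx^*x \leq a\}$.
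\item[{\rm (NI2)}] $ab = \bigvee \{ay \colon y \leq b, \ yy^* \leq a^*a\}$.
\end{description}
In an inverse semigroup, with its natural partial order, both equations hold and the joins are attained at $x = a$ and $y = a^{-1}ab$.
A {\em morphism} of quantal frames is a map $\theta$ that preserves joins, finite meets and the involution, and satisfies $\theta(a)\theta(b) \leq \theta(ab)$.
It is a {\em homomorphism} if equality always holds.

Recall that $x \ll a$ means that every directed set whose join is above $a$ has a member above $x$.
A near-inverse frame is {\em locally compact} if it satisfies:
\begin{description}
\item[{\rm (LC1)}] $a = \bigvee \{x \colon x \ll a\}$ for all $a$.
\item[{\rm (LC2)}] If $x \ll a$ and $y \ll b$ then $xy \ll ab$.
\item[{\rm (LC3)}] If $a \ll b$ then there exists $c$ such that $a^*c = 0$ and $c \vee b1 = 1$.
\end{description}

These notions have a finitary counterpart.
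Let $S$ be a join semilattice with least element $0$.
Suppose that $S$ has an associative multiplication and an involution as above, now required to preserve only finite joins, the empty join included.
We call $S$ a {\em near-boolean semiring} if it satisfies:
\begin{description}
\item[{\rm (NB1)}] If $a \leq b \vee c$ then $a = b' \vee c'$ for some $b' \leq b$ and $c' \leq c$.
\item[{\rm (NB2)}] Each $a$ satisfies $a \leq aa^*a$ and is a finite join of elements $x$ with $xx^*x \leq a$.
\item[{\rm (NB3)}] Given $a$, each element is a finite join of elements $y$ with $ay = 0$ or $yy^* \leq a^*a$.
\end{description}
A {\em morphism} $\theta \colon S \rightarrow T$ of near-boolean semirings is a map such that:
\begin{description}
\item[{\rm (M1)}] $\theta$ preserves finite joins and the involution, and $\theta(a)\theta(b) \leq \theta(ab)$.
\item[{\rm (M2)}] Each element of $T$ lies below some $\theta(a)$.
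\item[{\rm (M3)}] If $t \leq \theta(a), \theta(b)$ then $t \leq \theta(c)$ for some $c \leq a,b$.
\end{description}

In the absence of local compactness we need a notion of completeness.
A downwardly closed subset $J$ of a near-inverse frame is a {\em uniform ideal} if the following hold for every element $a$ and every family $(w_i)$, possibly empty:
\begin{description}
\item[{\rm (U1)}] If $J$ contains every $x$ with $xx^*x \leq a$, then $a \in J$.
\item[{\rm (U2)}] If $a \leq \bigvee w_i1$, and $J$ contains every $x \leq a$ such that $xx^* \leq w_iw_i^*$ for some $i$, then $a \in J$.
\item[{\rm (U3)}] If $a \leq \bigvee 1w_i$, and $J$ contains every $x \leq a$ such that $x^*x \leq w_i^*w_i$ for some $i$, then $a \in J$.
\end{description}
The frame is {\em uniformly complete} if every uniform ideal has the form $a^{\downarrow} = \{x \colon x \leq a\}$.

Next we describe the groupoids.
We write $G_o$ for the set of identities of a groupoid $G$, and put $\dom(g) = g^{-1}g$ and $\ran(g) = gg^{-1}$.
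The set of pairs $(g,h)$ with $\dom(g) = \ran(h)$ is $G \ast G$.
A topological groupoid is {\em open} if $\dom \colon G \rightarrow G_o$ is an open map.
This holds precisely when products of open sets are open \cite{R}, and the open sets then form a quantal frame $\mathsf{O}(G)$ with $A^* = A^{-1}$.
Compact sets are not assumed to be hausdorff.
A {\em locally compact groupoid} is a topological groupoid $G$ such that:
\begin{description}
\item[{\rm (LG1)}] $G$ is open.
\item[{\rm (LG2)}] $G$ is $T_0$ and $G_o$ is hausdorff.
\item[{\rm (LG3)}] Each element of $G$ has a base of compact neighbourhoods.
\end{description}
Locally compact groups, their transformation groupoids on locally compact hausdorff spaces, and Lie groupoids are examples.
A {\em near-boolean groupoid} is a locally compact groupoid with a basis of compact open sets.
A continuous functor is {\em coherent} if inverse images of compact open sets are compact.
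Finally, an {\em open localic groupoid} is a groupoid in the category of locales whose domain map is open.
Its frame of arrows is again a quantal frame $\mathsf{O}(G)$, in which $ab$ is the image of $a \otimes b$ under multiplication.\\

\noindent
{\bf Theorem }{\em
\begin{enumerate}
\item The category of near-boolean semirings is dually equivalent to the category of near-boolean groupoids and coherent continuous functors.
\item The category of locally compact near-inverse frames is dually equivalent to the category of locally compact groupoids and all continuous functors.
\item The category of uniformly complete near-inverse frames is dually equivalent to the category of open localic groupoids and all internal functors.
Moreover, a quantal frame is near-inverse if and only if it is a homomorphic image of $\mathsf{O}(G)$ for some open localic groupoid $G$.
\end{enumerate}}
\medskip

Lawson's duality is the part of (1) in which the semirings are monoids, their orders are generalized boolean algebras, and the morphisms are monoid homomorphisms; see Proposition~\ref{dictionary} and Remark~\ref{lawson}.

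That duality has been extended in several directions.
Lawson and Lenz \cite{LL} dropped the hausdorff and compactness assumptions and reached all sober \'etale groupoids.
Bice and Starling \cite{BS} gave a finitary duality for locally compact, locally hausdorff \'etale groupoids.
Kudryavtseva and Lawson \cite{KL}, Cockett and Garner \cite{CG} and Kudryavtseva \cite{K} passed from groupoids to categories and enlarged the class of morphisms.
In each of these dualities the domain map is a local homeomorphism.
Our theorem replaces that requirement by openness, which is exactly what is needed for the open sets to form a semigroup.
We do not treat categories with non-invertible arrows, and our morphisms are functors rather than the cofunctors of \cite{CG}.

The closest earlier work is that of Protin and Resende \cite{PR}, which builds on Resende's description of \'etale groupoids by quantales \cite{R}.
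They proved that the quantal frames of open localic groupoids are those satisfying four elementary axioms together with {\em multiplicativity}.
This last condition says that the right adjoint of the multiplication, a map into a relative tensor product, preserves joins.
In effect it postulates the multiplication map of the groupoid.
It is automatic in the \'etale case but not in general, and the main problem addressed in \cite{PR} is when it holds.
Sufficient conditions, which are not necessary, are given there in terms of local bisections.
Multiplicativity is still an axiom in the later treatment \cite{QR}.

Our axiom (NI1) is taken from \cite{PR}, and (NI1) and (NI2) together turn out to be equivalent to the four elementary axioms.
So the class of near-inverse frames is not new.
What is new is that no multiplicativity axiom is needed in the locally compact and finitary cases, that in general multiplicativity is equivalent to uniform completeness, and that the elementary axioms describe exactly the homomorphic images of the frames $\mathsf{O}(G)$.
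Parts (1) and (2) are proved in Section~2 without using \cite{PR}.
Part (3) is proved in Section~3 and does use their theorem.

Several other ideas are borrowed.
The treatment of filters as cosets follows \cite{L}, and the use of the inequality $\theta(a)\theta(b) \leq \theta(ab)$ to describe functors goes back to \cite{R}.
The topology underlying (2) is the duality of Hofmann and J.~D.~Lawson \cite{HL}.
Part (3) was suggested by the theorem of Banaschewski and Vermeulen \cite{BV} that localic groups are complete in their two-sided uniformity, and our uniform ideals are modelled on K\v{r}\'{\i}\v{z}'s completion of a uniform locale \cite{Kr}.

\section{The proof}

We start with the algebra.
The involution is an isomorphism between a quantal frame and its opposite.
Hence each statement about near-inverse frames has a left-right {\em dual}, which we use freely.

\begin{lemma}\label{basic} Let $Q$ be a near-inverse frame and let $a,b \in Q$.
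\begin{enumerate}
\item $a \leq aa^*a \leq a1$.
\item $ab = \bigvee \{xy \colon xx^*x \leq a, \ y \leq b, \ yy^* \leq x^*x\}$.
\item $a1 \wedge b = \bigvee \{y \leq b \colon yy^* \leq aa^*\}$.
\item $a1 \wedge b \leq aa^*b$ and $ab = a(a^*1 \wedge b)$.
\item Every homomorphic image of $Q$ is near-inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply (NI1) to the element $aa^*a$. One of the terms of the join is $a$.

(2) Expand $a$ by (NI1), and then expand each product $xb$ by (NI2).

(3) By distributivity it is enough to treat the case $b = 1$.
If $yy^* \leq aa^*$ then $y \leq yy^*y \leq a1$.
Conversely, by (2) the element $a1$ is a join of products $xy$ for which
$(xy)(xy)^* \leq xx^*xx^* \leq ax^* \leq aa^*$.

(4) Each $y$ occurring in (3) satisfies $y \leq yy^*y \leq aa^*b$, which gives the inequality.
The equation is (NI2) combined with (3).

(5) In the image, every element satisfies $x \leq xx^*x$.
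So the right-hand sides of (NI1) and (NI2) are below the left-hand sides.
The reverse inequalities follow by applying the homomorphism to the axioms in $Q$.
\end{proof}

A {\em filter} in $Q$ is a non-empty upwardly closed subset that is closed under binary meets.
We allow it to contain $0$.
If $A$ and $B$ are filters, then so are $A^* = \{a^* \colon a \in A\}$ and
$$A \cdot B = \{c \colon ab \leq c \text{ for some } a \in A,\ b \in B\}.$$
In this way the filters form a semigroup with involution, and both operations preserve inclusion.
Put $\dom(A) = A^* \cdot A$ and $\ran(A) = A \cdot A^*$.
Note that $c \in \ran(A)$ if and only if $aa^* \leq c$ for some $a \in A$.
A {\em point} of $Q$ is a filter $F$ such that $\bigvee a_i \in F$ implies $a_i \in F$ for some $i$.
In particular, a point does not contain $0$.
We write $\mathsf{G}(Q)$ for the set of points, and put $\mathcal{U}_a = \{F \in \mathsf{G}(Q) \colon a \in F\}$.

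The following facts are standard; see \cite{HL}, \cite[Chapter~V]{G} and \cite[Chapter~II]{J}.

\begin{lemma}\label{HL} \mbox{}
\begin{enumerate}
\item If a frame satisfies {\rm (LC1)}, then the sets $\mathcal{U}_a$ are the open sets of a locally compact sober topology on its points, and $a \mapsto \mathcal{U}_a$ is an isomorphism of frames.
\item Open subsets $A,B$ of a locally compact space satisfy $A \ll B$ if and only if $A \subseteq C \subseteq B$ for some compact set $C$. In particular, {\rm (LC1)} holds.
\item Taking inverse images is a bijection from the continuous maps between two sober spaces to the frame homomorphisms between their topologies.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{points} Let $F$ and $K$ be points of a locally compact near-inverse frame.
\begin{enumerate}
\item $F \cdot F^* \cdot F = F$.
\item $\ran(F) \subseteq \ran(K)$ if and only if $a1 \in K$ for all $a \in F$.
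\item If $\ran(F) \subseteq \ran(K)$ then $\ran(F) = \ran(K)$.
\item If $a1 \in K$ then there is a point $H$ such that $a \in H$ and $\ran(H) = \ran(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a,b,c \in F$ then $x = a \wedge b \wedge c$ lies in $F$ and $x \leq xx^*x \leq ab^*c$.
Conversely, if $a \in F$ then by (NI1) there is $x \in F$ with $xx^*x \leq a$.

(2) We have $aa^* \in \ran(K)$ if and only if $yy^* \leq aa^*$ for some $y \in K$.
By Lemma~\ref{basic}(3), this holds if and only if $a1 \in K$.

(3) Let $b \in K$. By (2) it suffices to show that $b1 \in F$.
By (LC1) there is $a \in K$ with $a \ll b$.
Choose $c$ as in (LC3).
If $c \in F$ then $cc^* \in \ran(F) \subseteq \ran(K)$, and so
$0 = a^*cc^* \in K^* \cdot K \cdot K^* = K^*$, which is impossible.
Since $c \vee b1 = 1 \in F$, it follows that $b1 \in F$.

(4) Put $p = \bigvee \{b1 \colon b1 \notin K\}$.
Then $p \notin K$ and $p1 \leq p$.
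Since $a1 \in K$, we have $a \nleq p$.
By Lemma~\ref{HL}(1) there is a point $H$ with $a \in H$ and $p \notin H$.
If $b \in H$ then $b1 \in H$, so $b1 \nleq p$, and so $b1 \in K$.
Now apply (2) and (3).
\end{proof}

The next result is the key step.
Compactness supplies a point containing the product of two composable points, and the coset law forces the inclusion to be an equality.

\begin{proposition}\label{product}
Let $F$ and $H$ be points of a locally compact near-inverse frame such that $\dom(F) = \ran(H)$.
Then $F \cdot H$ is a point, $\ran(F \cdot H) = \ran(F)$ and $\dom(F \cdot H) = \dom(H)$.
No other point contains $F \cdot H$.
\end{proposition}
\begin{proof}
Put $P = F \cdot H$.
By Lemma~\ref{points}(1),
$$\ran(P) = F \cdot \ran(H) \cdot F^* = F \cdot F^* \cdot F \cdot F^* = \ran(F),$$
and dually $\dom(P) = \dom(H)$.
It follows that $P \cdot P^* \cdot F = F$ and $P \cdot P^* \cdot P = P$.
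The first of these equations shows that $0 \notin P$.

We show that some point contains $P$.
Suppose that the join of a directed set $D$ lies in $P$, say $ab \leq \bigvee D$ with $a \in F$ and $b \in H$.
By (LC1) choose $x \in F$ and $y \in H$ with $x \ll a$ and $y \ll b$.
By (LC2) some member of $D$ is above $xy$, and so lies in $P$.
Zorn's Lemma therefore gives an element $p$ that is maximal in the complement of $P$.
If $a,b \nleq p$ then $(a \wedge b) \vee p = (a \vee p) \wedge (b \vee p) \in P$, and so $a \wedge b \nleq p$.
Thus $\{a \colon a \nleq p\}$ is a point containing $P$.

Now let $K$ be any point containing $P$.
Then $\ran(F) = \ran(P) \subseteq \ran(K)$, and so $\ran(K) = \ran(P)$ by Lemma~\ref{points}(3).
Dually $\dom(K) = \dom(P)$.
Hence
$$K = K \cdot K^* \cdot K = P \cdot P^* \cdot K \subseteq P \cdot K^* \cdot K = P \cdot P^* \cdot P = P.$$
So $K = P$.
\end{proof}

\begin{proposition}\label{groupoid}
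Let $Q$ be a locally compact near-inverse frame.
Then $\mathsf{G}(Q)$ is a locally compact groupoid, and $a \mapsto \mathcal{U}_a$ is an isomorphism of quantal frames from $Q$ to $\mathsf{O}\mathsf{G}(Q)$.
\end{proposition}
\begin{proof}
If $F$ is a point then so is $F^*$, and $\dom(F^*) = \ran(F)$.
By Proposition~\ref{product}, $\dom(F)$ and $\ran(F)$ are points.
By Lemma~\ref{points}(1), each point $E$ of this form satisfies $E = E^* = E \cdot E$, and $\ran(F) \cdot F = F = F \cdot \dom(F)$.
Together with Proposition~\ref{product}, this shows that $\mathsf{G}(Q)$ is a groupoid in which $F$ is an arrow from $\dom(F)$ to $\ran(F)$ with inverse $F^*$.

Give $\mathsf{G}(Q)$ the topology of Lemma~\ref{HL}(1), which is $T_0$ and satisfies (LG3).
Inversion is continuous because $\mathcal{U}_a^{-1} = \mathcal{U}_{a^*}$.
Clearly $\mathcal{U}_a\mathcal{U}_b \subseteq \mathcal{U}_{ab}$.
If $F \cdot H \in \mathcal{U}_c$ then $ab \leq c$ for some $a \in F$ and $b \in H$, and then $\mathcal{U}_a\mathcal{U}_b \subseteq \mathcal{U}_c$.
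So multiplication is continuous.

We prove that $\mathcal{U}_{ab} \subseteq \mathcal{U}_a\mathcal{U}_b$.
Let $K$ be a point containing $ab$.
By Lemma~\ref{basic}(2) there are $x$ and $y \leq b$ with $xy \in K$ and $xyy^* \leq a$.
Then $1y \in K$.
By the dual of Lemma~\ref{points}(4), there is a point $H$ with $y \in H$ and $\dom(H) = \dom(K)$.
The point $F = K \cdot H^*$ contains $xyy^*$, and hence $a$.
Thus $K = F \cdot H \in \mathcal{U}_a\mathcal{U}_b$.
It follows that $a \mapsto \mathcal{U}_a$ preserves products, and that the groupoid is open.

Finally, let $E$ and $E'$ be distinct identities.
By Lemma~\ref{points}(2) and (3), there is $b \in E$ with $b1 \notin E'$.
Choose $a \in E$ with $a \ll b$, and choose $c$ as in (LC3).
Then $c \in E'$.
An identity $D$ containing both $a$ and $c$ would contain $a^*c = 0$, since $D = D^* \cdot D$.
So $\mathcal{U}_a$ and $\mathcal{U}_c$ separate $E$ and $E'$ in the space of identities.
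\end{proof}

We now go in the opposite direction.
For an element $g$ of a topological groupoid, let $\mathcal{F}_g$ be the set of open sets containing $g$.

\begin{proposition}\label{opens} Let $G$ be a locally compact groupoid.
\begin{enumerate}
\item $G$ is sober and $T_1$.
\item $\mathsf{O}(G)$ is a locally compact near-inverse frame.
\item The map $g \mapsto \mathcal{F}_g$ is an isomorphism of topological groupoids from $G$ to $\mathsf{G}\mathsf{O}(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $C$ be an irreducible closed set.
Since $G_o$ is hausdorff, $\dom$ and $\ran$ are constant on $C$.
By translation, $C$ is homeomorphic to a subspace of an isotropy group.
This is a $T_0$ topological group, and so it is hausdorff.
Hence $C$ is a singleton.

(2) Let $A$ and $B$ be open.
If $g \in A$ then $gg^{-1}g \in A$, so by continuity $XX^{-1}X \subseteq A$ for some open $X$ containing $g$.
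Since $X \subseteq XX^{-1}X$ for every $X$, we obtain (NI1).
If $g \in A$ and $h \in B$ are composable, then $hh^{-1} = g^{-1}g$ lies in the open set $A^{-1}A$.
So there is an open $Y$ with $h \in Y \subseteq B$ and $YY^{-1} \subseteq A^{-1}A$.
This gives (NI2).

The set $G \ast G$ is closed in $G \times G$, so the product of two compact sets is compact.
Thus (LC1) and (LC2) follow from Lemma~\ref{HL}(2).
For (LC3), let $A \subseteq C \subseteq B$ with $C$ compact.
Then $\ran(C)$ is closed in $G_o$, and the open set $W = \ran^{-1}(G_o \setminus \ran(C))$ satisfies $A^{-1}W = \emptyset$ and $W \cup BG = G$.

(3) The map is a homeomorphism by (1), and $\mathcal{F}_g^* = \mathcal{F}_{g^{-1}}$.
If $gh$ is defined then $\mathcal{F}_g \cdot \mathcal{F}_h = \mathcal{F}_{gh}$, because multiplication is open and continuous.
In particular, the map commutes with $\dom$ and $\ran$.
It is therefore a bijective functor.
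\end{proof}

\begin{proposition}\label{functors}
A continuous map $\alpha \colon G \rightarrow G'$ between locally compact groupoids is a functor if and only if $\alpha^{-1} \colon \mathsf{O}(G') \rightarrow \mathsf{O}(G)$ is a morphism.
\end{proposition}
\begin{proof}
If $\alpha$ is a functor, then $\alpha^{-1}$ commutes with inversion and $\alpha^{-1}(A)\alpha^{-1}(B) \subseteq \alpha^{-1}(AB)$.

Conversely, suppose that $\alpha^{-1}$ is a morphism.
Then $\mathcal{F}_{\alpha(g^{-1})} = \mathcal{F}_{\alpha(g)}^*$, so $\alpha$ preserves inverses.
If $gh$ is defined then $\mathcal{F}_{\alpha(g)} \cdot \mathcal{F}_{\alpha(h)} \subseteq \mathcal{F}_{\alpha(gh)}$.
By Propositions~\ref{product} and \ref{opens}(3), it follows that $\alpha(g)\alpha(h) = \alpha(gh)$ whenever both sides are defined.
Applying this to the pairs $(g^{-1},g)$ and $(g,g^{-1})$ shows that $\alpha$ commutes with $\dom$ and $\ran$.
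So $\alpha$ preserves composability, and is a functor.
\end{proof}

By Lemma~\ref{HL}(3) and Propositions~\ref{opens} and \ref{functors}, $\mathsf{O}$ is a full and faithful contravariant functor from locally compact groupoids to locally compact near-inverse frames.
It is essentially surjective by Proposition~\ref{groupoid}.
{\em This proves part (2) of the theorem.}

An element $k$ of a frame is {\em compact} if $k \ll k$, and the frame is {\em algebraic} if every element is a join of compact ones.
In that case $x \ll a$ if and only if $x \leq k \leq a$ for some compact $k$.

\begin{proposition}\label{finitary}
The category of near-boolean semirings is equivalent to the category of algebraic locally compact near-inverse frames and those morphisms that preserve compact elements.
\end{proposition}
\begin{proof}
Recall that taking ideals and taking compact elements are mutually inverse passages between join semilattices with $0$ and algebraic lattices.
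The lattice of ideals is a frame exactly when the semilattice satisfies (NB1) \cite{Gr}.

Let $S$ be a near-boolean semiring and let $Q$ be its frame of ideals.
Identify $S$ with the compact elements of $Q$.
The multiplication and involution extend to $Q$ by directed joins and make it a quantal frame.
By (NB2), every $x \in Q$ satisfies $x \leq xx^*x$, and every $a \in Q$ is a join of elements $x$ with $xx^*x \leq a$.
This is (NI1).
A product $ab$ is the join of the products $kl$ with $k \leq a$ and $l \leq b$ compact.
By (NB3), $kl$ is a join of elements $ky$ with $y \leq l$ and $yy^* \leq k^*k \leq a^*a$.
This gives (NI2).
Conditions (LC1) and (LC2) hold because $Q$ is algebraic and $S$ is closed under products.
For (LC3), let $a \leq k \leq b$ with $k$ compact, and put $c = \bigvee \{y \colon k^*y = 0\}$.
Then $a^*c = 0$.
If $yy^* \leq kk^*$ then $y \leq k1$, so (NB3) applied to $k^*$ shows that $c \vee b1 = 1$.

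Conversely, let $Q$ be an algebraic locally compact near-inverse frame.
Its compact elements are closed under the involution and, by (LC2), under products.
Condition (NB2) follows from (NI1), Lemma~\ref{basic}(1) and compactness.
Let $a$ and $b$ be compact.
Applying (LC3) to $a^* \ll a^*$ gives $c$ with $ac = 0$ and $b = (c \wedge b) \vee (a^*1 \wedge b)$.
Now (NB3) follows from Lemma~\ref{basic}(3) and compactness.

Maps between semilattices that preserve finite joins correspond to maps between their ideal lattices that preserve all joins and compact elements.
Conditions (M2) and (M3) say that the extended map preserves the top and binary meets.
The conditions on products and involutions hold for the extended map if and only if they hold on compact elements.
\end{proof}

The compact elements of $\mathsf{O}(G)$ are the compact open sets, and we denote the set of these by $\mathsf{K}(G)$.
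Thus $\mathsf{O}(G)$ is algebraic exactly when $G$ is near-boolean, and $\alpha^{-1}$ preserves compact elements exactly when $\alpha$ is coherent.
{\em Part (1) of the theorem now follows from part (2) and Proposition~\ref{finitary}.}
The next result locates the \'etale theory inside it.
Recall that a functor $\alpha$ is a {\em covering functor} if it maps $\dom^{-1}(e)$ bijectively onto $\dom^{-1}(\alpha(e))$ for each identity $e$.

\begin{proposition}\label{dictionary} Let $G$ and $G'$ be near-boolean groupoids.
\begin{enumerate}
\item $G$ is hausdorff if and only if $\mathsf{K}(G)$ is a generalized boolean algebra.
\item $\mathsf{K}(G)$ is a monoid if and only if $G$ is \'etale and $G_o$ is compact. Its identity is then $G_o$.
\item Suppose that $\mathsf{K}(G)$ and $\mathsf{K}(G')$ are monoids.
A continuous functor $\alpha \colon G \rightarrow G'$ is a covering functor if and only if it is coherent and $\alpha^{-1} \colon \mathsf{K}(G') \rightarrow \mathsf{K}(G)$ is a monoid homomorphism.
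\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $G$ is sober, this is classical Stone duality.

(2) Let $E$ be an identity for $\mathsf{K}(G)$ and let $g \in E$.
Every compact open set $A$ containing $\dom(g)$ contains $g$, because $EA = A$.
Since $G$ is $T_1$, we get $g = \dom(g)$.
So $E \subseteq G_o$, and the equations $EA = A$ force $E = G_o$.
Thus $G_o$ is compact and open.
Each element of $G$ therefore has an open neighbourhood $X$ with $XX^{-1} \subseteq G_o$.
The open map $\dom$ is injective on $X$, so $G$ is \'etale.
The converse holds because $G_o$ is open in an \'etale groupoid.

(3) Let $\alpha$ be a covering functor.
Then $\alpha^{-1}(G'_o) = G_o$.
Any factorization of $\alpha(g)$ lifts to a factorization of $g$, so $\alpha^{-1}$ preserves products.
If $B$ is a compact open bisection, then $\alpha^{-1}(B)$ is an open bisection whose domain $G_o \cap \alpha^{-1}(\dom(B))$ is closed in $G_o$.
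Hence $\alpha^{-1}(B)$ is compact.
Every compact open set is a finite union of such sets $B$, so $\alpha$ is coherent.

Conversely, $\alpha^{-1}(G'_o) = G_o$ implies that $\alpha$ is injective on each set $\dom^{-1}(e)$.
Suppose that $\dom(h) = \alpha(e)$, and let $B$ be a compact open bisection containing $h$.
Then $e \in \alpha^{-1}(B^{-1}B) = \alpha^{-1}(B)^{-1}\alpha^{-1}(B)$.
So some $g$ has $\dom(g) = e$ and $\alpha(g) \in B$.
As $B$ is a bisection, $\alpha(g) = h$.
\end{proof}

\begin{remark}\label{lawson}{\em
The conditions in Proposition~\ref{dictionary} cut out exactly the category of boolean groupoids of \cite{L}.
If $e$ is the identity of $\mathsf{K}(G)$, then the elements $s$ with $s^*s \leq e$ and $ss^* \leq e$ are the compact open bisections.
They form the boolean inverse monoid that Lawson assigns to $G$, and every element of $\mathsf{K}(G)$ is a finite join of them.
In this sense his duality is a restriction of ours.}
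\end{remark}

Here are some examples outside the \'etale theory, followed by two showing that (LC2) and (LC3) are both needed.

\begin{example}{\em
A near-boolean groupoid $G$ is a group if and only if $\mathsf{K}(G)$ is non-zero and has no zero divisors.
Indeed, if $U$ and $V$ are disjoint non-empty open subsets of $G_o$, then $\dom^{-1}(U)\ran^{-1}(V) = \emptyset$.
So totally disconnected locally compact groups correspond to the non-zero near-boolean semirings without zero divisors.
In \cite{L} only the discrete groups appear.
Melnikov and Nies \cite{MN} have a different duality for second countable groups of this kind, based on compact open cosets.
Part (1) also covers their transformation groupoids, such as that of $\mathrm{PGL}_2(\mathbb{Q}_p)$ acting on $\mathbb{P}^1(\mathbb{Q}_p)$.}
\end{example}

\begin{example}{\em
Let $X = \mathbb{N} \cup \{\infty\}$ be a convergent sequence.
The pair groupoid $X \times X$ is a compact hausdorff near-boolean groupoid.
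No homeomorphism between open subsets of $X$ takes $\infty$ to $0$.
So the arrow $(0,\infty)$ lies on no continuous local bisection, even one whose image is not open.
Thus the theorem applies to groupoids that are not covered by their local bisections.}
\end{example}

\begin{example}\label{sharp}{\em
Let $G$ be an open topological groupoid.
The proof of Proposition~\ref{opens}(2) shows that $\mathsf{O}(G)$ is near-inverse.
Let $X = X^{-1}$ be a subspace such that $(A \cap X)B = AB$ for all open $A$ and $B$.
Then $AB$ depends only on $A \cap X$ and $B \cap X$.
So the topology $Q$ of $X$ is a homomorphic image of $\mathsf{O}(G)$, and it is near-inverse by Lemma~\ref{basic}(5).

First take $G = \mathbb{R}$ and $X = \mathbb{R} \setminus \{0\}$.
Then $Q$ satisfies (LC1).
It satisfies (LC3) because $b1 = 1$ for all $b \neq 0$.
For any point $F$, the filter $F \cdot F^*$ is generated by the sets $(-\epsilon,0) \cup (0,\epsilon)$, and so it is not a point.

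Next let $G$ be the pair groupoid of the space $\{0,1\}$ whose only non-trivial open set is $\{1\}$, and take $X = G \setminus \{(0,0)\}$.
The only open set containing $(0,0)$ is $G$.
Also $XB = GB$ for open $B$, because $(j,k) \in B$ implies $(1,k) \in B$.
So the construction applies.
Being finite, $Q$ satisfies (LC1) and (LC2).
Put $a = \{(0,1),(1,1)\}$.
Then $F = \{a,X\}$ is a point, but $F \cdot F^* = \{X\}$ is not, because $X = a \vee a^*$.

By Proposition~\ref{opens}(3), neither of these frames comes from a locally compact groupoid.}
\end{example}

\section{Localic groupoids}

The frames in Example~\ref{sharp} were obtained by deleting arrows from a groupoid.
In this section we show that every near-inverse frame comes from a sublocale of a groupoid in a similar way, and that uniform completeness is the condition for nothing to be missing.

We first state the result that we need from \cite{PR}.
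Let $Q$ be a quantal frame and let $R = \{z \colon z1 \leq z\}$, a subframe of $Q$.
Protin and Resende call $Q$ {\em open} if it satisfies (NI1) and the following three axioms for all $a,b,c$:
\begin{description}
\item[{\rm (B)}] $b(a1 \wedge c) = (b \wedge 1a^*)c$.
\item[{\rm (O)}] $(a1 \wedge b)c = a1 \wedge bc$.
\item[{\rm (R)}] $\bigvee \{x \colon xx^* \leq a\} \in R$.
\end{description}
The multiplication then induces a map $Q \otimes_R Q \rightarrow Q$, and $Q$ is {\em multiplicative} if the right adjoint of this map preserves joins.

\begin{theorem}[Protin and Resende]\label{PR}
Up to isomorphism, the quantal frames $\mathsf{O}(G)$ of open localic groupoids are precisely the multiplicative open quantal frames.
\end{theorem}

\begin{lemma}\label{open} A quantal frame is open if and only if it is near-inverse.
\end{lemma}
\begin{proof}
Let $Q$ be open.
By (NI1) we have $a \leq 1a$, and so (B) gives $ab = a(a^*1 \wedge b)$.
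The element $\bigvee \{y \colon yy^* \leq a^*a\}$ is above $a^*$, and hence above $a^*1$ by (R).
These two facts give (NI2).

Let $Q$ be near-inverse, and put $z = a1$.
If $xx^* \leq a$, then by Lemma~\ref{basic}(3) the element $x1$ is a join of elements $y$ with $yy^* \leq a$.
This gives (R).
For (B), put $x = b \wedge z^*$.
By Lemma~\ref{basic}(4), $xc = x(x^*1 \wedge c) \leq b(z \wedge c)$, and the reverse inequality is dual.
In (O) the left-hand side is clearly below the right.
By (NI1) and Lemma~\ref{basic}(3), $z \wedge bc$ is a join of elements $t \leq z \wedge xc$, where $xx^*x \leq b$ and $tt^* \leq xx^*$.
Each of these satisfies $t \leq tt^*t \leq (tt^*x)c \leq (z \wedge b)c$.
\end{proof}

From now on $Q$ is a near-inverse frame.
We use the standard concrete description of $Q \otimes_R Q$ \cite{JT}.
Its elements, which we call {\em tensors}, are the downwardly closed sets $I \subseteq Q \times Q$ that are closed under arbitrary joins in each coordinate separately and satisfy
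$$(a \wedge z^*, b) \in I \Leftrightarrow (a, z \wedge b) \in I \qquad (z \in R).$$
The right adjoint of the multiplication sends $c$ to $\{(a,b) \colon ab \leq c\}$.
Hence $Q$ is multiplicative if and only if, for each tensor $I$, the downwardly closed set
$$I^{\circ} = \{c \colon (a,b) \in I \text{ whenever } ab \leq c\}$$
is closed under arbitrary joins.

\begin{lemma}\label{tensorideal} If $I$ is a tensor then $I^{\circ}$ is a uniform ideal.
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}(3), and since $x \leq 1x = (x^*1)^*$, we have the following rule:
\begin{equation}\label{rule}
\text{if } (x,y) \in I \text{ for all } y \leq b \text{ with } yy^* \leq x^*x, \text{ then } (x,b) \in I.
\end{equation}
For $x$ and $y$ as in this rule, the product $u = xy$ satisfies $uu^* \leq xx^*xx^*$.

(U1) Suppose that $I^{\circ}$ contains every $u$ with $uu^*u \leq c$, and let $ab \leq c$.
By two applications of (NI1), $a$ is a join of elements $x$ with $xx^*xx^*x \leq a$.
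For such an $x$, and $y$ as in (\ref{rule}), the element $u = xy$ satisfies $uu^*u \leq xx^*xx^*xy \leq ab \leq c$.
So $xy \in I^{\circ}$, and hence $(x,y) \in I$.
By (\ref{rule}) we get $(x,b) \in I$, and taking the join over $x$ gives $(a,b) \in I$.
Thus $c \in I^{\circ}$.

(U2) Suppose that $c \leq \bigvee w_i1$, and that $I^{\circ}$ contains every $u \leq c$ with $uu^* \leq w_iw_i^*$ for some $i$.
Let $ab \leq c$ and put $a' = a \wedge 1b^*$.
By the dual of Lemma~\ref{basic}(4), $a' \leq abb^* \leq \bigvee w_i1$.
By (NI1) and Lemma~\ref{basic}(3), $a'$ is a join of elements $x$ such that $xx^* \leq vv^*$ and $vv^*v \leq w_i$ for some $v$ and $i$.
For such an $x$, and $y$ as in (\ref{rule}), the element $u = xy$ satisfies $u \leq c$ and $uu^* \leq vv^*vv^* \leq w_iw_i^*$.
As before, it follows that $(a',b) \in I$.
Taking $z = b1$ in the definition of a tensor gives $(a,b) \in I$.

The proof of (U3) is dual.
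\end{proof}

We now pass from uniform ideals to tensors.
Intersections of uniform ideals are uniform ideals.
Each set $a^{\downarrow}$ is a uniform ideal, by (NI1) together with Lemma~\ref{basic}(3) and its dual.
Write
\begin{align*}
u \prec (a,b) &\quad \text{if there is } x \leq a \text{ with } u \leq x1 \text{ and } x^*u \leq b,\\
u \prec' (a,b) &\quad \text{if there is } y \leq b \text{ with } u \leq 1y \text{ and } uy^* \leq a.
\end{align*}
We call $x$, or $y$, a {\em witness}.
Let $[a,b]$ be the smallest uniform ideal containing every $u \prec (a,b)$.

\begin{lemma}\label{bracket} Let $a,b,a_i,b_i \in Q$ and $z \in R$.
\begin{enumerate}
\item $[a,b]$ is the smallest uniform ideal containing every $u \prec' (a,b)$. Hence $[a,b]^* = [b^*,a^*]$.
\item In the lattice of uniform ideals, $[\bigvee a_i,b] = \bigvee [a_i,b]$ and $[a,\bigvee b_i] = \bigvee [a,b_i]$.
\item $[a \wedge z^*,b] = [a,z \wedge b]$.
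\item The join in $Q$ of the elements of $[a,b]$ is $ab$.
\item $a \in [a,a^*a]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $J$ be a uniform ideal containing every $t \prec' (a,b)$, and let $u \prec (a,b)$ with witness $x$.
Then $u \leq \bigvee \{v1 \colon vv^*v \leq x\}$.
Suppose that $t \leq u$ and $tt^* \leq vv^*$ for such a $v$.
Put $y = v^*t$.
Then
$$y \leq x^*u \leq b, \qquad t \leq tt^*t \leq vy \leq 1y, \qquad ty^* = tt^*v \leq vv^*v \leq a.$$
So $t \prec' (a,b)$ and $t \in J$.
By (U2), $u \in J$.
The converse is dual.
The last assertion follows because $u \prec (a,b)$ if and only if $u^* \prec' (b^*,a^*)$.

(2) The bracket is monotone in each variable.
Let $u \prec (\bigvee a_i,b)$ with witness $x$, and put $x_i = x \wedge a_i$.
Then $u \leq \bigvee x_i1$.
If $t \leq u$ and $tt^* \leq x_ix_i^*$, then $t \prec (a_i,b)$ with witness $x_i$.
So $u \in \bigvee [a_i,b]$ by (U2).
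The second equation follows from the first by (1).

(3) If $u \prec (a \wedge z^*,b)$ with witness $x$, then $x^*u \leq z1 \leq z$, and so $u \prec (a,z \wedge b)$.
The reverse inclusion follows by (1).

(4) If $u \prec (a,b)$ with witness $x$, then $u \leq xx^*u \leq ab$ by Lemma~\ref{basic}(4).
So $[a,b] \subseteq (ab)^{\downarrow}$.
Conversely, each product $xy$ in Lemma~\ref{basic}(2) satisfies $xy \prec' (a,b)$ with witness $y$.

(5) Take $a$ as the witness.
\end{proof}

\begin{proposition}\label{complete}
A near-inverse frame is multiplicative if and only if it is uniformly complete.
\end{proposition}
\begin{proof}
If $Q$ is uniformly complete, then by Lemma~\ref{tensorideal} each $I^{\circ}$ has the form $c^{\downarrow}$, and so is closed under joins.

Suppose that $Q$ is multiplicative.
Let $J$ be a uniform ideal and put $c = \bigvee J$.
By Lemma~\ref{bracket}(2) and (3), the set $I = \{(a,b) \colon [a,b] \subseteq J\}$ is a tensor.
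By Lemma~\ref{bracket}(4), $J \subseteq I^{\circ}$.
Hence $c \in I^{\circ}$.
If $xx^*x \leq c$, it follows that $(x,x^*x) \in I$, and so $x \in J$ by Lemma~\ref{bracket}(5).
By (U1) we have $c \in J$, and so $J = c^{\downarrow}$.
\end{proof}

\begin{proposition}\label{completion}
Let $Q$ be a near-inverse frame.
Its uniform ideals form a uniformly complete near-inverse frame $\widehat{Q}$, and $\pi(J) = \bigvee J$ defines a surjective homomorphism $\pi \colon \widehat{Q} \rightarrow Q$.
\end{proposition}
\begin{proof}
Under inclusion, $\widehat{Q}$ is a complete lattice whose meets are intersections.
Let $A,J \in \widehat{Q}$ and put $N = \{c \colon c \wedge a \in J \text{ for all } a \in A\}$.
Suppose that the hypothesis of one of (U1)--(U3) holds for $c$ and $N$, and let $a \in A$.
Then the same hypothesis holds for $c \wedge a$ and $J$, because an element of $N$ below $a$ lies in $J$.
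So $N$ is a uniform ideal, and it is the largest one whose intersection with $A$ lies in $J$.
Hence $\widehat{Q}$ is a frame.
The map $\pi$ is surjective.
It preserves joins because it is left adjoint to $a \mapsto a^{\downarrow}$, and it preserves finite meets because $Q$ is a frame.

Define $J^* = \{a^* \colon a \in J\}$ and $J \circ J' = [\pi(J),\pi(J')]$.
By Lemma~\ref{bracket}, this product preserves joins in each variable, is reversed by the involution, and is preserved by $\pi$.
Associativity amounts to the equation $[a,bc] = [ab,c]$.
By Lemma~\ref{basic}(2), $bc$ is a join of products $xy$ with $y \leq c$ and $xyy^* \leq b$.
If $u \in [a,xy]$ then $u \leq axy$, and so $u \prec' (ab,c)$ with witness $y$.
Thus $[a,bc] \subseteq [ab,c]$ by Lemma~\ref{bracket}(1) and (2), and the reverse inclusion is dual.
So $\widehat{Q}$ is a quantal frame and $\pi$ is a homomorphism.

We check (NI1).
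If $X \in \widehat{Q}$ and $x = \pi(X)$, then Lemma~\ref{bracket}(4) and (5) give
\begin{equation}\label{sandwich}
X \subseteq x^{\downarrow} \subseteq X \circ X^* \circ X \subseteq (xx^*x)^{\downarrow}.
\end{equation}
By (U1), each $J \in \widehat{Q}$ is the join of the ideals $x^{\downarrow}$ with $xx^*x \in J$.
Together with (\ref{sandwich}), this proves (NI1).

We check (NI2).
Let $a = \pi(J)$ and $b = \pi(J')$.
Let $Y$ be the set of $y \in J'$ such that $yy^* \leq x^*x$ for some $x$ with $xx^*x \leq a$.
By Lemma~\ref{basic}(3), $\bigvee Y = a^*1 \wedge b$.
So by Lemma~\ref{bracket}(2) and (3),
$$J \circ J' = [a,a^*1 \wedge b] = \bigvee_{y \in Y} J \circ y^{\downarrow}.$$
For $y$ and $x$ as above, $x^*x \prec (a^*,a)$ with witness $x^*$.
Hence $y^{\downarrow} \circ (y^{\downarrow})^* \subseteq (x^*x)^{\downarrow} \subseteq J^* \circ J$.
Since $y^{\downarrow} \subseteq J'$, this proves (NI2).

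Finally, let $\mathcal{J}$ be a uniform ideal of $\widehat{Q}$, and put $J = \{a \colon a^{\downarrow} \in \mathcal{J}\}$.
Observe that $\pi(X) \in J$ implies $X \in \mathcal{J}$.
We claim that $J$ is a uniform ideal of $Q$.
Suppose that the hypothesis of (U1) holds for $a$ and $J$.
Since $\pi$ is a homomorphism, our observation shows that it holds for $a^{\downarrow}$ and $\mathcal{J}$, and so $a \in J$.
The same argument proves (U2), using the family $(w_i^{\downarrow})$, once we know that $a \leq \bigvee w_i1$ implies $a^{\downarrow} \subseteq \bigvee w_i^{\downarrow} \circ 1^{\downarrow}$.
This is true because $a \prec (\bigvee w_i,1)$ with witness $\bigvee w_i$.
Condition (U3) is dual, and so $J \in \widehat{Q}$.

Every member of $\mathcal{J}$ is contained in $J$.
If $X \circ X^* \circ X \subseteq J$ then $\pi(X) \in J$ by (\ref{sandwich}), and so $X \in \mathcal{J}$.
By (U1), $J \in \mathcal{J}$.
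Thus $\mathcal{J}$ has a largest element, and $\widehat{Q}$ is uniformly complete.
\end{proof}

It remains to deal with morphisms.
We write $f^{\sharp}$ for the frame homomorphism belonging to a map of locales $f$.

\begin{proposition}\label{localicfunctors}
Let $G$ and $G'$ be open localic groupoids, and let $\alpha$ be a map between their locales of arrows.
Then $\alpha$ is an internal functor if and only if $\theta = \alpha^{\sharp} \colon \mathsf{O}(G') \rightarrow \mathsf{O}(G)$ is a morphism.
\end{proposition}
\begin{proof}
For each locale $T$, the maps $g \colon T \rightarrow G$ form a groupoid, and similarly for $G'$.
By the Yoneda lemma, $\alpha$ is an internal functor if and only if it induces a functor between these groupoids for every $T$.
Order the maps by putting $g \leq h$ if $g^{\sharp}(a) \leq h^{\sharp}(a)$ for all $a$.
If $m$ is the multiplication map, then $ab \leq c$ if and only if $a \otimes b \leq m^{\sharp}(c)$.
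Hence, for composable $g$ and $h$,
\begin{equation}\label{convolution}
(gh)^{\sharp}(c) = \bigvee \{g^{\sharp}(a) \wedge h^{\sharp}(b) \colon ab \leq c\}.
\end{equation}
Thus multiplication preserves the order, as does inversion.
Consequently, if $k \leq l$ have the same domain and the same range, then $l = kk^{-1}l \leq kl^{-1}l = k$, and so $k = l$.

Let $\alpha$ be a functor.
Then $\theta$ preserves the involution.
Take $g$ and $h$ to be the two projections from $G \ast G$.
Applying (\ref{convolution}) to $\alpha(g)$ and $\alpha(h)$ gives $\theta(a) \otimes \theta(b) \leq m^{\sharp}(\theta(ab))$.
That is, $\theta(a)\theta(b) \leq \theta(ab)$.

Conversely, let $\theta$ be a morphism.
Then $\alpha$ preserves inverses.
For composable $g$ and $h$, equation (\ref{convolution}) gives
\begin{equation}\label{lax}
\alpha(g)^{\sharp}(a) \wedge \alpha(h)^{\sharp}(b) \leq \alpha(gh)^{\sharp}(ab).
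\end{equation}
So $\alpha(g)\alpha(h) \leq \alpha(gh)$ whenever both sides are defined.
If $e$ is an identity, then $k = \alpha(e)$ satisfies $k = k^{-1}$ and $kk^{-1} \leq k$.
The two sides of this inequality have the same domain and range, so $k$ is an identity.

Now let $e = \ran(g)$.
Then $\ran(\alpha(g)) = \alpha(g)\alpha(g^{-1}) \leq \alpha(e)$.
Each element $z$ in the image of $\ran^{\sharp}$ satisfies $z1 \leq z$, because the range of a product is the range of its first factor.
Applying (\ref{lax}) to the pair $(e,g)$, with $a = z$ and $b = 1$, gives $\alpha(e)^{\sharp}(z) \leq \alpha(g)^{\sharp}(z)$.
That is, $\alpha(e) = \ran(\alpha(e)) \leq \ran(\alpha(g))$.
So $\alpha$ commutes with $\ran$, and hence with $\dom$.
It follows that $\alpha(g)\alpha(h)$ is defined whenever $gh$ is, and has the same domain and range as $\alpha(gh)$.
Being comparable, the two are equal.
\end{proof}

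By Theorem~\ref{PR}, Lemma~\ref{open} and Proposition~\ref{complete}, the frames of open localic groupoids are precisely the uniformly complete near-inverse frames.
By Proposition~\ref{localicfunctors}, this correspondence is a dual equivalence.
The assertion about homomorphic images follows from Proposition~\ref{completion} and Lemma~\ref{basic}(5).
{\em This proves part (3) of the theorem.}

Our last result links parts (2) and (3).
It gives a criterion for multiplicativity that makes no reference to bisections.

\begin{proposition}
Every open quantal frame satisfying {\rm (LC1)}--{\rm (LC3)} is multiplicative, and hence uniformly complete.
\end{proposition}
\begin{proof}
By Lemma~\ref{open} and Proposition~\ref{groupoid}, we may assume that the frame is $\mathsf{O}(G)$ for a locally compact groupoid $G$.
Let $I$ be a tensor.
Since $G$ is locally compact, the frame coproduct $\mathsf{O}(G) \otimes \mathsf{O}(G)$ is the topology of $G \times G$ \cite[II.2.13]{J}.
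So there is an open set $W \subseteq G \times G$ such that $(A,B) \in I$ if and only if $A \times B \subseteq W$.

Let $U$ and $V$ be disjoint open subsets of $G_o$.
Since $(G,\emptyset) \in I$, taking $z = \ran^{-1}(U)$ in the definition of a tensor gives $(\dom^{-1}(U),\ran^{-1}(V)) \in I$.
As $G_o$ is hausdorff, $W$ therefore contains every pair that is not composable.
By continuity of multiplication, it follows that $C \in I^{\circ}$ if and only if $W$ contains every composable pair whose product lies in $C$.
This condition is preserved by unions.
\end{proof}

\end{document}
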